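# A short proof of the Okuyama–Saito theorem on logarithmic $A$-hypergeometric series

Claude

*Autonomous unpublished manuscript*

**Abstract.** Okuyama and Saito proved that, if two explicit ideals $P_{\mathcal N}$ and $mP_B$ are equal, then the Frobenius method yields a fundamental system of $A$-hypergeometric series with a given exponent. We give a short, self-contained proof. One lemma, applied twice, shows that $P_{\mathcal N}$ decides whether a Frobenius series solves the system, and that $mP_B$ decides whether its first term solves the initial equations. The proof needs no indicial ideals, duality theorem, dimension count or regular holonomicity. It also applies to inhomogeneous $A$.

## 1. Introduction

**Known results.** Gel'fand, Zelevinsky and Kapranov [GZK] constructed series solutions of $A$-hypergeometric systems for generic parameters. Saito, Sturmfels and Takayama [SST] developed the general theory of logarithmic solutions. Saito [S2] constructed such solutions by perturbing an exponent along $\ker A$. The main theorem of Okuyama and Saito [OS2, Theorem 4.4] gives a condition under which this construction is complete at a given exponent.

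Their proof rests on sixteen preliminary results. These include a duality lemma for orthogonal complements, a calculus for an operation $\star$, and a comparison with a primary component of the fake indicial ideal. The proof also imports results from [S1, S2, SST]. It ends with a dimension count that uses regular holonomicity.

The sequel [OS3] describes the possible first terms by colon ideals. For ordered families of negative supports, it gives a necessary and sufficient condition for completeness (Proposition 6.2 there). It develops more duality theory, and its Theorem 3.2 quotes the construction of the series and the formula for their first terms from [OS2]. Nakano [Nak] shows that completeness can fail in general. Nagamine [Nag1, Nag2] applies the theorem of [OS2]. To my knowledge, none of these works gives a shorter proof of it.

**What is new.** The theorem is due to Okuyama and Saito, and the contribution here is its proof. The Frobenius series $\Phi_q$ depends on a polynomial $q$. Given the first term of a solution, we choose *any* $q$ for which $\Phi_q$ has that first term. The lemma that tells us when $\Phi_q$ is a solution then also shows that this $q$ qualifies. Thus existence and completeness come from the same computation, and no spaces need to be compared or counted. Since regularity is not used, the theorem extends to formal solutions of inhomogeneous systems.

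**Credit for the ingredients.** The telescoping of coefficients is the $\Gamma$-series mechanism of [GZK]; see [St, AS] for logarithmic versions. Fact 1 below is contained in [S2, Proposition 4.4]. Fact 2 is the classical identity behind Macaulay's inverse systems. The count of vanishing factors and the integration in Step 3 have counterparts in [S2, Lemma 6.1] and [OS2, Lemmas 2.6 and 3.8]. All of these are proved here. Beyond linear algebra and calculus, the proof uses only division by a Gröbner basis.

## 2. The theorem

### The system

Let $A\in\mathbb Z^{d\times n}$ have rank $d$ and be homogeneous, meaning that its columns lie on a hyperplane missing the origin. Let $L=\ker_{\mathbb Z}A$ and $\beta\in\mathbb C^d$. Write $p=p_+-p_-$ for the decomposition of $p\in\mathbb Z^n$ into positive and negative parts, and put $\partial_j=\partial/\partial x_j$. The system $M_A(\beta)$ consists of the Euler equations and the toric equations:
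$$
\Big(\sum_j A_{ij}x_j\partial_j-\beta_i\Big)\psi=0\quad(1\le i\le d),
\qquad
\partial^{b_+}\psi=\partial^{b_-}\psi\quad(b\in L).
$$

Fix a generic weight $w\in\mathbb R^n$. Let $\{\partial^{g_+}-\partial^{g_-}:g\in\mathcal G\}$ be the reduced Gröbner basis of the toric ideal $\langle\partial^{b_+}-\partial^{b_-}:b\in L\rangle$, with $w\cdot g>0$. Put $C(w)=\sum_{g\in\mathcal G}\mathbb Ng$.

For $c\in\mathbb N^n$ let $[y]_c=\prod_j y_j(y_j-1)\cdots(y_j-c_j+1)$. Fix a *fake exponent* $v\in\mathbb C^n$, that is, a vector with
$$
Av=\beta,\qquad [v]_{g_+}=0\quad(g\in\mathcal G).
$$

We consider formal series
$$
\psi=\sum_{u\in L}\psi_u,\qquad \psi_u=x^{v+u}f_u(\log x),\quad f_u\in\mathbb C[y_1,\dots,y_n]. \tag{1}
$$
Such a series is *in the direction of $w$* if $\{u:\psi_u\ne0\}$ lies in a cone generated by finitely many vectors of positive $w$-weight. Its *starting term* is then $\psi_0$. We call $v$ an *exponent* if some solution (1) in the direction of $w$ has $\psi_0\neq0$.

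### The Frobenius series

For $p\in\mathbb Z^n$ let $I_p=\{j:v_j+p_j\in\mathbb Z_{<0}\}$. Put
$$
L'=\{u\in L:\ \text{every }u'\in L\text{ with }I_{u'}=I_u\text{ lies in }C(w)\}\subset C(w),
$$
$$
\mathcal N=\{I_u:u\in L'\},\qquad
\mathcal N^c=\{I_u:u\in L\setminus L'\},\qquad
K=\bigcap_{I\in\mathcal N}I .
$$

Let $B$ be an $n\times h$ matrix whose columns form a basis of $L$. Let $s=(s_1,\dots,s_h)^T$ be indeterminates. Write $\ell=Bs$ and $\ell^J=\prod_{j\in J}\ell_j$. Define a polynomial and two ideals of $\mathbb C[s]$ by
$$
m=\ell^{I_0\setminus K},\qquad
P_{\mathcal N}=\big\langle \ell^{(I\cup J)\setminus K}: I\in\mathcal N,\ J\in\mathcal N^c\big\rangle,\qquad
P_B=\big\langle \ell^{I_{-g}\setminus I_0}:g\in\mathcal G\big\rangle .
$$
For an ideal $P\subset\mathbb C[s]$ let
$$
P^\perp=\{q\in\mathbb C[z_1,\dots,z_h]:\ q(\partial_s)f|_{s=0}=0\text{ for all }f\in P\}.
$$
Thus $P^\perp$ is the intersection of the spaces $\langle f\rangle^\perp$, where $f$ runs over any set of generators of $P$.

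We identify $z$ with the row vector $(\log x)B$, whose entries are linearly independent linear forms in $\log x$. Then $x^\ell=e^{z\cdot s}$. For $q\in\mathbb C[z]$ the *Frobenius series* is
$$
\Phi_q=\sum_{u\in L'}\phi_u,\quad\text{where}\quad
\phi_p=q(\partial_s)\big(m\,a_p\,x^{v+p+\ell}\big)\Big|_{s=0},\qquad
a_p=\frac{[v+\ell]_{p_-}}{[v+p+\ell]_{p_+}} . \tag{2}
$$
We use $\phi_p$ also for vectors $p\in\mathbb Z^n$ outside $L$. It is defined whenever the denominator of $a_p$ is nonzero and $ma_p\in\mathbb C[[s]]$. The Lemma below checks this in all the cases we need.

> **Theorem** ([OS2, Theorem 4.4]). *Suppose that $P_{\mathcal N}=mP_B$. Then:*
>
> 1. *For every $q\in P_{\mathcal N}^\perp$, the series $\Phi_q$ is a solution of $M_A(\beta)$ in the direction of $w$, with starting term $x^v\,m(\partial_z)q(z)$.*
> 2. *The vector $v$ is an exponent.*
> 3. *These series span the space of solutions with exponent $v$. That is, every solution (1) in the direction of $w$ has the same starting term as $\Phi_q$ for some $q\in P_{\mathcal N}^\perp$.*

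In part 3, solutions with exponent $v$ are counted by their starting terms, hence modulo solutions that start at a higher weight. This is the statement proved in [OS2], where the dimension of this space is that of the solution space of the indicial ideal at $v$. Section 4 shows that the qualification cannot be dropped in general, and gives a condition under which it can.

In the notation of [OS2], $\Phi_q$ is $(q(\partial_s)\bullet\widetilde F_{\mathcal N})|_{s=0}$, and $m(\partial_z)q(z)$ is $\Psi_B(m(\partial_z)\star q(\partial_s))(\log x)$. The additional conditions involving $\operatorname{supp}(B)$ in that paper hold automatically when $B$ is a basis of $L$.

## 3. The proof

### Three elementary facts

**Fact 1.** *We have $0\in L'$, and hence $K\subset I_0$.*

*Proof.* Let $u\in L$ satisfy $I_u=I_0$. For $g\in\mathcal G$, the equation $[v]_{g_+}=0$ gives an index $j$ with $v_j\in\{0,\dots,g_j-1\}$. If $g_+\le u_-$, then $j\in I_u\setminus I_0$, which is impossible. So no $\partial^{g_+}$ divides $\partial^{u_-}$, and therefore $\partial^{u_-}$ is the remainder of $\partial^{u_+}$ on division by the Gröbner basis. Each division step subtracts an element of $\mathcal G$ from the exponent. Hence $u=u_+-u_-\in C(w)$. ∎

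**Fact 2.** *For $q\in\mathbb C[z]$ and $f\in\mathbb C[[s]]$,*
$$
q(\partial_s)\big(f(s)e^{z\cdot s}\big)\big|_{s=0}=f(\partial_z)q(z).
$$
*If $f$ is a polynomial, this vanishes if and only if $q\in\langle f\rangle^\perp$.*

*Proof.* Only finitely many terms of $f$ contribute. For $f=s^\alpha$ and $q=z^\gamma$, both sides equal $[\gamma]_\alpha z^{\gamma-\alpha}$. The second claim holds because the coefficient of $z^\alpha/\alpha!$ on the left is $q(\partial_s)(s^\alpha f)|_{s=0}$. ∎

Minima of vectors will be taken coordinatewise.

**Fact 3.** *A series (1) satisfies the toric equations if and only if*
$$
\partial^{u-p}\psi_u=\partial^{u'-p}\psi_{u'}\qquad\text{for all }u,u'\in L,\text{ where }p=\min(u,u'). \tag{3}
$$

*Proof.* For $b=u-u'$ we have $b_+=u-p$ and $b_-=u'-p$. The two sides of (3) are the $x^{v+p}$-terms of $\partial^{b_+}\psi$ and $\partial^{b_-}\psi$, and all terms arise in this way. ∎

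### The lemma

**Lemma.** *Let $q\in\mathbb C[z]$, $u\in L'$, $u'\in L$ and $p=\min(u,u')$. Then $\phi_u$ and $\phi_p$ are defined, and*
$$
\partial^{u-p}\phi_u=\phi_p,\qquad\qquad
\phi_p=0\iff q\in\big\langle \ell^{(I_u\cup I_{u'})\setminus K}\big\rangle^\perp .
$$

*Proof.* If $\ell_j=0$, then $u_j=u'_j=p_j=0$, because the columns of $B$ span $L$. So all the factors in
$$
a_p=\prod_{j=1}^n\ \frac{\prod_{p_j<k\le0}(v_j+k+\ell_j)}{\prod_{0<k\le p_j}(v_j+k+\ell_j)} \tag{4}
$$
are nonzero polynomials. A factor is a unit of $\mathbb C[[s]]$ unless $k=-v_j$, in which case it equals $\ell_j$. This happens in the numerator exactly when $j\in I_p\setminus I_0$, and in the denominator exactly when $j\in I_0\setminus I_p$.

Since $p=\min(u,u')$, we have $I_p=I_u\cup I_{u'}$. Thus $K\subset I_p$, and $K\subset I_0$ by Fact 1. Multiplying (4) by $m=\ell^{I_0\setminus K}$ gives
$$
ma_p=\varepsilon f,\qquad f=\ell^{(I_u\cup I_{u'})\setminus K},\quad \varepsilon\text{ a unit of }\mathbb C[[s]]. \tag{5}
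$$
So $\phi_p$ is defined, and the case $u'=u$ shows that $\phi_u$ is defined. By Fact 2,
$$
\phi_p=x^{v+p}\,\varepsilon(\partial_z)f(\partial_z)q(z).
$$
The operator $\varepsilon(\partial_z)$ is invertible on $\mathbb C[z]$. Hence, again by Fact 2, $\phi_p=0$ if and only if $q\in\langle f\rangle^\perp$.

Finally, comparing (4) for $u$ and for $p$ gives
$$
a_p=a_u\prod_j\prod_{p_j<k\le u_j}(v_j+k+\ell_j)=a_u\,[v+u+\ell]_{u-p}.
$$
This says that $\partial^{u-p}(ma_ux^{v+u+\ell})=ma_px^{v+p+\ell}$. Now apply $q(\partial_s)$ and set $s=0$. ∎

### Proof of the Theorem

Since $0\in L'\subset C(w)$ and $a_0=1$, every $\Phi_q$ is a series in the direction of $w$. By Fact 2 its starting term is
$$
\phi_0=x^v\,m(\partial_z)q(z).
$$
Each of its terms $\phi_u$ satisfies the Euler equations, because $A(v+u+\ell)=\beta$.

Let $S$ be the space of expressions $\sigma=x^vf(\log x)$, with $f$ a polynomial, that satisfy the Euler equations and the *initial equations* $\partial^{g_+}\sigma=0$ for $g\in\mathcal G$.

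**Step 1. $\Phi_q$ is a solution if and only if $q\in P_{\mathcal N}^\perp$.**

Consider (3) for $\psi=\Phi_q$. By the Lemma, each side equals $\phi_p$ if its index ($u$ or $u'$) lies in $L'$. Otherwise that side is $0$. So (3) is automatic unless exactly one of $u,u'$ lies in $L'$, and then it says that $\phi_p=0$. By the Lemma, these conditions say that $q\in\langle\ell^{(I\cup J)\setminus K}\rangle^\perp$ for all $I\in\mathcal N$ and $J\in\mathcal N^c$.

**Step 2. The starting term of $\Phi_q$ lies in $S$ if and only if $q\in(mP_B)^\perp$.**

For $g\in\mathcal G$, apply the Lemma with $u=0$ and $u'=-g$, so that $p=-g_+$. It shows that $\partial^{g_+}\phi_0=0$ if and only if $q$ lies in
$$
\big\langle\ell^{(I_0\cup I_{-g})\setminus K}\big\rangle^\perp=\big\langle m\,\ell^{I_{-g}\setminus I_0}\big\rangle^\perp .
$$

**Step 3. Every $\sigma\in S$ is the starting term of some $\Phi_q$.**

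Write $\sigma=x^vf(\log x)$. The Euler equations say that $f$ has zero derivative along each row of $A$. These rows span the kernel of $y\mapsto yB$. Hence $\sigma=x^vr(z)$ for some polynomial $r$.

If $j\in I_0\setminus K$, then $j\notin I_u$ for some $u\in L'$. So $u_j\ne0$, and therefore $\ell_j\neq0$. Thus $m(\partial_z)$ is a product of derivatives in nonzero directions. Each of these is surjective on $\mathbb C[z]$, by integration. So $r=m(\partial_z)q$ for some $q$.

**Conclusion.** Part 1 follows from Step 1. Now use the hypothesis $P_{\mathcal N}=mP_B$. Given $\sigma\in S$, choose $q$ by Step 3. Step 2 then forces $q\in(mP_B)^\perp=P_{\mathcal N}^\perp$. So *every element of $S$ is the starting term of a solution $\Phi_q$ with $q\in P_{\mathcal N}^\perp$.*

Since $v$ is a fake exponent, $x^v\in S$. This proves part 2.

If $\psi$ is a solution (1) in the direction of $w$, then $\psi_{-g}=0$ for every $g\in\mathcal G$. So (3) with $(u,u')=(0,-g)$ gives $\partial^{g_+}\psi_0=0$. The Euler equations hold term by term, and hence $\psi_0\in S$. This proves part 3. ∎

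## 4. Complements

Nothing in this section is needed for the proof above.

**Inhomogeneous matrices.** Homogeneity was used only to ensure that $w$ defines a Gröbner basis for which division terminates. This also holds for arbitrary $A$ when $w$ is generic with positive entries. So the Theorem holds in that setting too, as a statement about formal series.

**Indicial ideals.** Put $\theta_j=x_j\partial_j$. Since $x^{g_+}\partial^{g_+}=[\theta]_{g_+}$, the space $S$ is the solution space at $v$ of the fake indicial ideal. The solution space at $v$ of the indicial ideal lies in $S$ and contains the starting terms of all solutions. We showed that the starting terms of the $\Phi_q$ with $q\in P_{\mathcal N}^\perp$ fill $S$. So, under the hypothesis of the Theorem, these three spaces coincide. This recovers the dimension statement in the proof of [OS2].

**When there are no higher solutions.** Suppose that no $v+u$ with $u\in L$ and $w\cdot u>0$ is a fake exponent. Then, under the hypothesis of the Theorem, every solution (1) in the direction of $w$ is *equal* to some $\Phi_q$.

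To see this, choose $q$ by part 3 and suppose that $\psi-\Phi_q\neq0$. This solution has a nonzero term $x^{v+u}f(\log x)$ of least weight, and $w\cdot u>0$. By (3) with $u'=u-g$, this term is killed by every $\partial^{g_+}$. Taking the part of top degree in $\log x$ gives $[v+u]_{g_+}=0$. So $v+u$ is a fake exponent, a contradiction.

This covers the Aomoto–Gel'fand and Lauricella systems of [OS2, §§5–6], which have a unique fake exponent.

**In general, higher solutions must be factored out.** Take
$$
A=\begin{pmatrix}1&1&1\\0&1&2\end{pmatrix},\qquad B=g=(1,-2,1)^T,\qquad w=(1,0,1),\qquad v=(0,0,-1)^T,\qquad\beta=Av .
$$
The set $I_{kg}$ is $\{1,3\}$ for $k<0$, $\{3\}$ for $k=0$, and $\{2\}$ for $k>0$. Hence $L'=\mathbb Ng$, $K=\emptyset$, $m=s$, $P_B=\langle s\rangle$ and $P_{\mathcal N}=\langle s^2\rangle=mP_B$. The space $P_{\mathcal N}^\perp$ has basis $1,z$.

By (5), each $ma_{kg}$ with $k\ge0$ is $s$ times a unit. So $\Phi_1=0$, and the Frobenius solutions are the multiples of
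$$
\Phi_z=x_3^{-1}+2x_1x_2^{-2}+\cdots .
$$
The monomial $x_3^{-1}$ is also a solution with exponent $v$, and it is not a multiple of $\Phi_z$. The two differ by a solution with exponent $v+g$. So the word "spans" in [OS2, Theorem 4.4] must be understood as in part 3.

## References

[AS] A. Adolphson and S. Sperber, *On logarithmic solutions of $A$-hypergeometric systems*, arXiv:1402.5173.

[GZK] I. M. Gel'fand, A. V. Zelevinsky and M. M. Kapranov, *Hypergeometric functions and toral manifolds*, Funct. Anal. Appl. 23 (1989), 94–106.

[Nag1] M. Nagamine, *$A$-hypergeometric series with parameters in the core*, arXiv:2404.11085.

[Nag2] M. Nagamine, *Hilbert series and logarithmic degrees of $A$-hypergeometric series*, arXiv:2608.01778.

[Nak] R. Nakano, *The obstruction to intrinsic perturbation for $A$-hypergeometric series*, arXiv:2608.18006.

[OS2] G. Okuyama and M. Saito, *Logarithmic $A$-hypergeometric series II*, Beitr. Algebra Geom. 64 (2023), 1057–1086; arXiv:2203.13057.

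[OS3] G. Okuyama and M. Saito, *Logarithmic $A$-hypergeometric series III*, arXiv:2504.02501v2.

[S1] M. Saito, *Logarithm-free $A$-hypergeometric series*, Duke Math. J. 115 (2002), 53–73.

[S2] M. Saito, *Logarithmic $A$-hypergeometric series*, Internat. J. Math. 31 (2020), 2050110.

[SST] M. Saito, B. Sturmfels and N. Takayama, *Gröbner Deformations of Hypergeometric Differential Equations*, Springer, 2000.

[St] J. Stienstra, *GKZ hypergeometric structures*, arXiv:math/0511351.
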